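# One manifold suffices: rigidity, the Krichever genus and Hirzebruch's functional equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchstaber, Panov and Ray identified the Krichever genus as universal among genera that are rigid on all $SU$-manifolds. We show that rigidity on any *one* member of a large class of quasitoric manifolds already forces a genus to be a Krichever genus. The class contains every generalised Bott manifold without $\mathbb{CP}^1$ fibres, with any omniorientation. We also determine all genera that are rigid on a given omnioriented projective space of complex dimension at least two. In particular we solve Hirzebruch's functional equation for all $n\ge3$. This proves a conjecture stated by Bunkova and previously known for $n\le 6$.

## 1. Introduction

A genus $\varphi\colon\Omega^U_*\to R$ with values in a $\mathbb Q$-algebra is determined by its exponential $f(z)=z+\cdots$. We work with
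$$F(z)=1/f(z)=z^{-1}+b_1+b_2z+b_3z^2+\cdots .$$
Let a torus $T$ act on a stably complex manifold $M$ with isolated fixed points $v$, signs $\varsigma(v)$ and weights $w_j(v)$. The localisation formula of [BPR, §4] gives the equivariant genus
$$\varphi^T(M)=\sum_v\varsigma(v)\prod_jF(\langle w_j(v),t\rangle)\in R[[t]].\tag{1}$$
The genus is *rigid on $M$* if this series is constant.

The universal Krichever genus is defined, in terms of Weierstrass functions, by
$$F(z)=e^{(\alpha-\zeta(a))z}\,\frac{\sigma(z+a)}{\sigma(z)\sigma(a)}.\tag{2}$$
Its coefficients lie in the polynomial ring $\mathbb Q[\alpha,\wp(a),\wp'(a),g_2]$. We call $\varphi$, or $F$, *Krichever* if it is a specialisation of (2). Krichever genera are rigid on all $SU$-manifolds ([Kr]; see [Hö, BPR] for the stably complex case).

Write $\mathbb{CP}_{p,q}$ for $\mathbb{CP}^{p+q-1}$ with its standard torus action and the stable tangent bundle $\mathcal O(1)^{\oplus p}\oplus\mathcal O(-1)^{\oplus q}$.

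### Previously known results

**$SU$-manifolds.** Theorem 6.23 of [BPR] says that a genus rigid on all $SU$-manifolds is Krichever. The argument there uses $S^6$ and needs $\varphi(S^6)\neq0$; see [BP, Theorem 9.7.13]. Chernykh [Ch] settled the remaining case. He showed that rigidity on both $S^6$ and the Lü–Panov manifold $\widetilde L(2,3)$ suffices. In the language of flops and fibre multiplicativity, work of Höhn [Hö], Totaro [To] and Braden–Feldman [BF] shows that $\mathbb{CP}_{2,2}$ suffices.

**Projective spaces.** Rigidity on $\mathbb{CP}^{n-1}$ is Hirzebruch's functional equation [HBJ, Chapter 4]
$$\sum_{i=1}^n\prod_{j\ne i}\frac1{f(x_i-x_j)}=\text{const}.\tag{3}$$
Its solutions were classified for $n=3,4$ by Buchstaber and his collaborators (see [BN, Bu]), and for $n=5,6$ by Bunkova [Bu]. She states the conjecture that all solutions with $n\ge3$ are Krichever [Bu, §4]. Netay [Ne] determined, for all $n$, the solutions among Krichever genera. The case of $\mathbb{CP}_{2,1}$ is [BPR, Example 6.18].

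### New results

Let $M$ be an omnioriented quasitoric manifold with facets $1,\dots,m$, characteristic submanifolds $M_i$ and stable tangent bundle $\rho_1\oplus\dots\oplus\rho_m$ [BPR, §5]. Call two distinct facets $i,j$ *twins* if $c_1(\rho_i)=\pm c_1(\rho_j)$.

A *generalised Bott manifold* is the top of a tower $B_h\to\dots\to B_0=\mathrm{pt}$, with $h\geq1$, in which each stage is the projectivisation of a sum of line bundles. It carries its standard torus action, and we allow **any** omniorientation.

**Theorem A.** *Suppose that $M$ has a set $S$ of facets, possibly empty, such that*

* *(a) every member of $S$ has a twin in $S$;*
* *(b) $B=\bigcap_{i\in S}M_i$ is a generalised Bott manifold all of whose fibres have complex dimension at least $2$. (For $S=\emptyset$ we put $B=M$.)*

*Then every genus with values in a reduced $\mathbb Q$-algebra that is rigid on $M$ is Krichever. If also $c_1(M)=0$, then for such genera*
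$$\text{rigid on }M\iff\text{Krichever}\iff\text{rigid on all }SU\text{-manifolds}.$$

As explained in §6, the theorem applies to:

* every $\mathbb{CP}_{p,p}$ with $p\ge2$;
* every Lü–Panov manifold $\widetilde L(2k,2l+1)$ with $k,l\geq 1$, so that $S^6$ can be omitted from Chernykh's theorem over reduced algebras;
* a polynomial generator of $\Omega^{SU}_*\otimes\mathbb Q$ in each even dimension $\ge10$;
* every quasitoric manifold in which each facet has at least two twins.

The first assertion of Theorem A needs no $SU$ hypothesis. For projective spaces we obtain a complete classification.

**Theorem B.** *Let $n=p+q\ge3$ and $d=p-q$, and let $\varphi$ be a complex-valued genus. If $d=0$, then $\varphi$ is rigid on $\mathbb{CP}_{p,q}$ if and only if it is Krichever. If $d\neq0$, then $\varphi$ is rigid on $\mathbb{CP}_{p,q}$ if and only if one of the following holds.*

1. *$F=\kappa+\eta\coth\eta z$, that is, $\varphi$ is a two-parameter Todd genus.*
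2. *$\varphi$ is an elliptic genus of level $N$, where $N\ge2$ divides $d$.*
3. *$F=\eta\,e^{k\eta z/d}/\sinh\eta z$, where $k\in\{-n+2,\,-n+4,\,\dots,\,n-2\}$.*

*Here $\kappa,\eta\in\mathbb C$, and $\eta=0$ is read as a limit.*

The case $q=0$ solves (3) for every $n\geq 3$ and proves the conjecture. The third family then consists of the familiar degenerations of elliptic genera of level dividing $n$.

**Method.** The Krichever condition is a differential equation $K=0$ which is quadratic in $F$, and $K$ has no pole whatever $F$ is. If $K\ne0$, we can therefore replace two factors $F$ in a rigidity equation by the regular weight $K$. This lowers the complex dimension by two, and repeating it leads to a contradiction. The residue form of (3) is classical [HBJ], and so is the study of subspaces of $\mathbb C((z))$ complementary to $\mathbb C[[z]]$ (compare [SW]).

## 2. The Krichever equation

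Put
$$K=FF'''-3F'F''+6b_1F'^2-12b_2FF'+12b_3F^2 .$$
Parts (b) and (c) of the next lemma are known; see [Bu, §4], where $K=0$ is written in terms of $f$. We include a short proof.

**Lemma 1.**

* *(a) $K$ is a power series.*
* *(b) $F$ is Krichever if and only if $K=0$.*
* *(c) Over $\mathbb C$, the Krichever series are the functions (2), for a lattice $L$ and a point $a\notin L$, and the functions $e^{\beta z}(\kappa+\eta\coth\eta z)$ with $\beta,\kappa,\eta\in\mathbb C$.*

*Proof.* (a) The part of $FF'''-3F'F''$ that is linear in the $b_k$ is $\sum_k k(k+1)(k-4)b_kz^{k-5}$. The rest is a power series. So, modulo power series,
$$FF'''-3F'F''\equiv-6b_1z^{-4}-12b_2z^{-3}-12b_3z^{-2},$$
$$F'^2\equiv z^{-4}-2b_2z^{-2}-4b_3z^{-1},\qquad FF'\equiv-z^{-3}-b_1z^{-2},\qquad F^2\equiv z^{-2}+2b_1z^{-1}.$$
These polar parts cancel in $K$.

(b) Take $F$ as in (2) with $2a\notin L$. Then $K/F^2$ is elliptic. It vanishes to order at least two at $0$, and its only possible pole is one of order at most two at $-a$. By Abel's theorem it is zero. These parameter values are Zariski dense, so $K=0$ for the universal series.

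Conversely, for $k\ge5$ the coefficient of $z^{k-5}$ in $K$ is $k(k+1)(k-4)b_k$ plus a polynomial in $b_1,\dots,b_{k-1}$. A solution of $K=0$ is therefore determined by $b_1,\dots,b_4$. The series (2) has
$$\log(zF)=\alpha z-\tfrac12\wp(a)z^2-\tfrac16\wp'(a)z^3+\big(\tfrac1{40}g_2-\tfrac14\wp(a)^2\big)z^4+\cdots,$$
so its specialisations realise all values of $b_1,\dots,b_4$.

(c) The parameters specify a Weierstrass cubic and an affine point on it. A smooth cubic gives the first type. A singular cubic has $g_2=\frac43\eta^4$, and its affine points are $(\kappa^2-\frac23\eta^2,\ 2\kappa(\eta^2-\kappa^2))$ with $\kappa\in\mathbb C$. Substituting $\sigma(z)=e^{-\eta^2z^2/6}\sinh(\eta z)/\eta$ and $\kappa=\eta\coth\eta a$ in (2) gives $F=e^{(\alpha-\kappa)z}(\kappa+\eta\coth\eta z)$. This identity is coefficientwise polynomial in $\kappa$ and $\eta$, so it holds for all their values. ∎

## 3. The descent

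In this section coefficients are complex. Put $\mathcal O=\mathbb C[[z]]$ and $\bar F(z)=-F(-z)$. Given $p,q\ge0$ with $n=p+q\ge1$, let $F_j=F$ for $j\le p$ and $F_j=\bar F$ for $p<j\le n$. For $g\in\mathcal O$ define
$$H_{p,q}[g](x)=\sum_{i=1}^ng(x_i)\prod_{j\ne i}F_j(x_i-x_j)=\operatorname{Res}_z\Big(g(z)\prod_{j=1}^nF_j(z-x_j)\Big).\tag{4}$$
On the right the product is expanded in $\mathbb C((z))[[x_1,\dots,x_n]]$. The equality follows from the partial fraction decomposition of $1/\prod_j(z-x_j)$. Thus $H_{p,q}[g]$ is a power series, and its coefficient of $x^k$ is a nonzero multiple of
$$\operatorname{Res}\big(g\,F_1^{(k_1)}\cdots F_n^{(k_n)}\big).\tag{5}$$

Define four vector spaces:
$$V_{p,q}=\operatorname{span}\{F_1^{(k_1)}\cdots F_n^{(k_n)}:k_j\ge0\},\qquad E_{p,q}=V_{p,q}\cap\mathcal O,$$
$$A_{p,q}=\{g\in\mathcal O: H_{p,q}[g]\text{ is constant}\},\qquad Z_{p,q}=\{g\in\mathcal O:H_{p,q}[g]=0\}.$$
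So $g\in A_{p,q}$ means that (5) vanishes for all $k\neq0$, and $g\in Z_{p,q}$ means that it vanishes for all $k$. Write $V=V_{1,0}$ and $\bar V=V_{0,1}$. A product of spaces denotes the span of the products of their elements.

We use four elementary rules.

**(R1)** The spaces $E_{p,q}$ and $Z_{p,q}$ are closed under differentiation, and $g\in A_{p,q}$ implies $g'\in Z_{p,q}$. For $E_{p,q}$ this is the Leibniz rule. The rest follows from $H_{p,q}[g']=\sum_i\partial_{x_i}H_{p,q}[g]$.

**(R2)** By (5),
$$E_{r,s}\,A_{p+r,q+s}\subset A_{p,q},\qquad E_{r,s}\,Z_{p+r,q+s}\subset Z_{p,q}.$$
Moreover, if $e\in E_{r,s}$ is a linear combination of products each containing at least one differentiated factor, then $e\,A_{p+r,q+s}\subset Z_{p,q}$.

**(R3)** The substitution $z\mapsto-z$ interchanges the indices $(p,q)$ and $(q,p)$ in all four spaces.

**(R4)** We have $\mathbb C((z))=V\oplus\mathcal O=\bar V\oplus\mathcal O$, because $F^{(k)}$ has a pole of order exactly $k+1$. We have $\operatorname{Res}(V\bar V)=0$, because $H_{1,1}[1]=0$. Finally $A_{1,0}=\mathbb C$ and $Z_{1,0}=0$, because $H_{1,0}[g]=g(x_1)$.

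**Lemma 2.** *Suppose that $F$ is not Krichever. Then:*

* *(a) $K$ is a nonzero element of $E_{2,0}$.*
* *(b) $E_{1,1}$ contains a nonconstant even series. Hence $\dim E_{1,1}\ge2$.*
* *(c) $\dim A_{p,q}\le1$ if $p+q=2$.*
* *(d) If $Z_{2,0}\ne0$, then $\dim E_{2,0}\ge2$.*

*Proof.* (a) This is Lemma 1.

(b) Multiplying $F$ by $e^{\beta z}$ changes neither $V_{1,1}$ nor the property of being Krichever. So we may assume $b_1=0$. Put
$$P=F\bar F,\qquad W_1=F'\bar F-F\bar F',\qquad W_2=P''-6F'\bar F'-12b_2P.$$
These are even elements of $V_{1,1}$. The series $W_1$ has no pole since $b_1=0$. The series $W_2$ has no pole since $P\equiv z^{-2}$ and $F'\bar F'\equiv z^{-4}-2b_2z^{-2}$ modulo $\mathcal O$.

Suppose that $W_1$ and $W_2$ are both constant. From $W_1'=0$ we get $F''=UF$ and $\bar F''=U\bar F$ with a common Laurent series $U=2z^{-2}+\cdots$. Then $P''=2UP+2F'\bar F'$ and $(F'\bar F')'=UP'$, so
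$$0=W_2'=2U'P-2(U+6b_2)P'.$$
Thus $(U+6b_2)/P$ is constant, and comparing leading terms gives $U+6b_2=2P$. Therefore
$$K=U'F^2-2(U+6b_2)FF'+12b_3F^2=(12b_3-2W_1)F^2 .$$
This is a constant multiple of $F^2$ and has no pole, so $K=0$, a contradiction.

Hence one of $W_1,W_2$ is nonconstant. Its derivative is odd and nonzero, and so is a second, linearly independent element of $E_{1,1}$.

(c) For $p+q=2$ we have
$$H_{p,q}[g](z,0)=g(z)F_2(z)+g(0)F_1(-z).\tag{6}$$
So no nonzero element of $Z_{p,q}$ vanishes at $0$, and $\dim Z_{p,q}\le1$. By (R1), $Z_{p,q}$ is zero or is spanned by an exponential $e^{\nu z}$.

If $\dim A_{p,q}\ge2$, choose a nonzero $g\in A_{p,q}$ with $g(0)=0$. By (6) we may scale it so that $g=1/F_2$. Since $g'\in Z_{p,q}$, we get $g=(e^{\nu z}-1)/\nu$, read as $z$ when $\nu=0$. Then $F=\frac\nu2\coth\frac{\nu z}2\pm\frac\nu2$ is Krichever, a contradiction.

(d) If $e^{\nu z}\in Z_{2,0}$, then (6) gives $\bar F=e^{\nu z}F$. Hence $\bar V=e^{\nu z}V$ and $E_{1,1}=e^{\nu z}E_{2,0}$. Now apply (b). ∎

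**Proposition 3.** *If $F$ is not Krichever and $p+q\ge3$, then $A_{p,q}=0$. That is, $H_{p,q}[g]$ is nonconstant for every nonzero $g\in\mathcal O$.*

*Proof.* *Step 1: all the spaces $A_{p,q}$ have dimension at most one.* If $p+q\ge3$, then $p\ge2$ or $q\ge2$. By (R2) and (R3), multiplication by $K(z)$ or $K(-z)$ embeds $A_{p,q}$ in $A_{p-2,q}$ or $A_{p,q-2}$ respectively. The claim follows by induction from (R4) and Lemma 2(c).

*Step 2: reduction to two cases.* Suppose that $p+q\ge3$ and $0\ne g\in A_{p,q}$. If $p,q\ge1$, then $gE_{1,1}\subset A_{p-1,q-1}$, contrary to Step 1 and Lemma 2(b). So by (R3) we may assume $q=0$.

Now $gE_{2,0}\subset A_{p-2,0}$ gives $\dim E_{2,0}\le1$. Hence $Z_{2,0}=0$ by Lemma 2(d). Also $Z_{1,0}=0$, and multiplication by $K$ embeds $Z_{k+2,0}$ in $Z_{k,0}$. Using (R1) we conclude that
$$Z_{k,0}=0\quad\text{and}\quad A_{k,0}\subset\mathbb C\qquad\text{for all }k\ge1.\tag{7}$$
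After multiplying $g$ by a power of $K$, we may therefore assume that $p\in\{3,4\}$ and $1\in A_{p,0}$.

*Step 3: $b_3=0$.* If $p=4$, then $K\in A_{2,0}$, so $1\in A_{2,0}$ by (7). Thus $F(z)+F(-z)$ is constant, and $b_3=0$.

Let $p=3$, and let $V'$ be the span of $F',F'',\dots$. Consider the pairing $(u,v)\mapsto\operatorname{Res}(uv)$ on $\mathbb C((z))=\bar V\oplus\mathcal O$. By (R4), the annihilator of $V$ is $\bar V\oplus Z_{1,0}=\bar V$, and the annihilator of $V'$ is $\bar V\oplus A_{1,0}=\bar V\oplus\mathbb C$. The hypothesis $1\in A_{3,0}$ says that $\operatorname{Res}(V'VV)=0$. Hence
$$F'V\subset\bar V,\qquad VV\subset\bar V\oplus\mathbb C .$$
Substituting $z\mapsto -z$ in the second inclusion gives $\bar V\bar V\subset V\oplus\mathbb C$. Therefore
$$F'\,V_{1,1}=(F'V)\bar V\subset V\oplus\mathbb C .$$
Let $W\in E_{1,1}$ be even and nonconstant. Then $(W-W(0))F'$ lies in $V\oplus\mathbb C$. It has no pole, because $W-W(0)$ is divisible by $z^2$. So it is a nonzero constant. Thus $F'$ is even, and again $b_3=0$.

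*Step 4.* Since $b_3=0$, every term of $K$ contains a differentiated factor. By (R2) and (7), $K\in Z_{p-2,0}=0$. This contradicts Lemma 2(a). ∎

Taking $g=1$ and $q=0$ already proves the conjecture on (3). For Theorem A we need one more consequence.

**Lemma 4.** *If $F$ is not Krichever and $p+q\ge2$, then $V_{p,q}$ contains a unit of $\mathcal O$.*

*Proof.* By (R1) it suffices to show that $E_{p,q}\ne0$. Since $E_{p,q}E_{r,s}\subset E_{p+r,q+s}$, it suffices to treat $p+q\in\{2,3\}$. Lemma 2 and (R3) cover $p+q=2$.

Let $p+q=3$. By (R3) we may assume that $V_{p,q}=V_{2,0}X$, where $X$ is $V$ or $\bar V$. Choose a unit $e\in E_{2,0}$. Then $eX\subset V_{p,q}$ and $\mathbb C((z))=eX\oplus\mathcal O$. So $E_{p,q}=0$ would force $V_{p,q}=eX$. Multiplying by the other one of $V,\bar V$ then gives $V_{3,1}=eV\bar V$. Hence $e^{-1}\in Z_{3,1}$ by (R4), contrary to Proposition 3. ∎

## 4. Proof of Theorem A

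The last assertion follows from the first and from Krichever's rigidity theorem.

For the first assertion we may assume $R=\mathbb C$. Indeed, suppose that some coefficient of $K$ is nonzero in the reduced algebra $R$. The subalgebra generated by the $b_k$ is countable and reduced, so it has a homomorphism to $\mathbb C$ that does not kill this coefficient. Such a homomorphism preserves rigidity.

### 4.1. Weighted fixed point sums

We use the standard description of quasitoric manifolds in [DJ] and [BPR, §5]. Let $\Lambda=(\lambda_1\cdots\lambda_m)$ be the characteristic matrix of $M$. Identify a fixed point $v$ with the set of facets containing the corresponding vertex. The weights $w_i(v)$, $i\in v$, form the basis dual to $\lambda_i$, $i\in v$.

Put $Y=\ker\Lambda\subset\mathbb C^m$. The coordinate functions $y_1,\dots,y_m$ on $Y$ satisfy exactly the same linear relations as the classes $c_1(\rho_i)$. For each $v$, the $y_j$ with $j\notin v$ form a basis of $Y^*$. Every facet misses some vertex, so no $y_i$ is zero.

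For $x\in\mathbb C^m$ let $y^v\in Y$ be the point with $y_j^v=-x_j$ for all $j\notin v$. It depends only on these $x_j$. From $\Lambda x=\Lambda(y^v+x)$ we get $\langle w_i(v),\Lambda x\rangle=y_i^v+x_i$ for $i\in v$. For a formal power series $g\in\mathbb C[[Y]]$ on $Y$, put
$$\Phi_M[g]=\sum_v\varsigma(v)\,g(y^v)\prod_{i\in v}F(y_i^v+x_i),\qquad J[g]=\sum_v\frac{\varsigma(v)\,g(y^v)}{\prod_{i\in v}(y_i^v+x_i)}.$$

Both sums are power series in $x$. To see this, let $T^m$ act on $M$ through $\Lambda$, and let $u_i$ be the equivariant class dual to $M_i$. It restricts to $y_i^v+x_i$ at every $v$. By the localisation formula, the two sums are the equivariant integrals of $g(u-x)\prod_iQ(u_i)$ and $g(u-x)$, where $Q(z)=zF(z)$.

By (1), $\Phi_M[1]=\varphi^T(M)(\Lambda x)$. So $\varphi$ is rigid on $M$ exactly when $\Phi_M[1]$ is constant.

### 4.2. Towers

**Lemma 5.** *Suppose that $F$ is not Krichever, and let $B$ be as in Theorem A(b). Then $\Phi_B[g]$ is nonconstant for every $g\ne0$.*

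*Proof.* The facets of $B$ fall into groups $I_1,\dots,I_h$, one for each stage, with $|I_l|\ge3$. The vertices are the complements of the transversals $(i_1,\dots,i_h)$, $i_l\in I_l$. For the holomorphic omniorientation all signs are $+1$, and $Y$ has coordinates $z_1,\dots,z_h$ in which
$$y_i=z_l+a_i(z_1,\dots,z_{l-1})\qquad(i\in I_l)$$
for some linear forms $a_i$ [BP, §7.8]. Any other omniorientation multiplies the $y_i$ by signs $\varepsilon_i$, and has $\varsigma(v)=\prod_{i\in v}\varepsilon_i$ up to a global sign.

Put $F_i(z)=\varepsilon_iF(\varepsilon_iz)$, which is $F$ or $\bar F$, and replace $x_i$ by $-\varepsilon_ix_i$. Then $\pm\Phi_B[g]$ becomes
$$\Psi_h[g]=\sum_{(i_1,\dots,i_h)}g(z)\prod_{l=1}^h\ \prod_{i\in I_l\setminus\{i_l\}}F_i(z_l+a_i-x_i),\tag{8}$$
where in each summand $z$ is determined recursively by $z_l=x_{i_l}-a_{i_l}$. Let $\Psi_0$ be the identity on constants. We argue by induction on $h$.

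Put $z'=(z_1,\dots,z_{h-1})$ and $\xi_i=x_i-a_i(z')$ for $i\in I_h$. Write $g=\sum_\mu (z')^\mu g_\mu(z_h)$. Summing over $i_h$ first produces the power series
$$G=\sum_\mu (z')^\mu\,H_{p,q}[g_\mu](\xi),$$
where $p$ and $q$ count the signs in $I_h$. By Proposition 3, $\partial G/\partial x_i=\partial G/\partial\xi_i$ is nonzero for some $i\in I_h$. So if we expand $G=\sum_kG_k(z')x^k$ in the variables $x_i$, $i\in I_h$, then $G_k\ne0$ for some $k\ne0$.

The coefficient of this $x^k$ in $\Psi_h[g]$ is $\Psi_{h-1}[G_k]$. It is nonzero, trivially if $h=1$ and by induction otherwise. ∎

### 4.3. Removing twins

We construct a residue functional of Jeffrey–Kirwan type directly from the fixed point formula.

**Lemma 6.** *There is a linear functional $\operatorname{res}$ on $\mathbb C[[Y]][(y_1\cdots y_m)^{-1}]$ such that, for every set $S$ of facets and every $g\in\mathbb C[[Y]]$,*
$$\operatorname{res}\Big(g\prod_{i\notin S}F(y_i+x_i)\Big)=\sum_{v\supset S}\varsigma(v)\,g(y^v)\prod_{i\in v\setminus S}F(y_i^v+x_i).\tag{9}$$
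*On the left we expand in powers of $x$ and apply $\operatorname{res}$ to each coefficient.*

*Proof.* For $k\in\mathbb Z_{\ge0}^m$ define $\operatorname{res}\big(g/\prod_iy_i^{k_i+1}\big)$ to be $(-1)^{|k|}$ times the coefficient of $x^k$ in $J[g]$. This is well defined provided that it is unchanged when $(g,k_i)$ is replaced by $(y_ig,k_i+1)$. That condition says that $J[y_ig]+x_iJ[g]$ is independent of $x_i$. It holds because
$$J[y_ig]+x_iJ[g]=\sum_{v\ni i}\frac{\varsigma(v)\,g(y^v)}{\prod_{j\in v\setminus\{i\}}(y_j^v+x_j)},$$
and $y^v$ does not involve $x_i$ when $i\in v$.

By construction, $\operatorname{res}\big(g/\prod_i(y_i+x_i)\big)=J[g]$. Expanding any $G\in\mathbb C[[Y]][[x]]$ in powers of $x$, we obtain
$$\operatorname{res}\frac{G(y,x)}{\prod_i(y_i+x_i)}=\sum_v\frac{\varsigma(v)\,G(y^v,x)}{\prod_{i\in v}(y_i^v+x_i)}.$$
Take $G=g\prod_{i\in S}(y_i+x_i)\prod_{i\notin S}Q(y_i+x_i)$. Since $y_i^v+x_i=0$ for $i\notin v$, and $Q(0)=1$, this gives (9). ∎

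*End of the proof of Theorem A.* Suppose that $\varphi$ is rigid on $M$ and is not Krichever. By (9) for the empty set and $g=1$,
$$\operatorname{res}\prod_{i=1}^mF^{(k_i)}(y_i)=0\qquad\text{for all }k\ne0.\tag{10}$$

Divide $S$ into classes of twins. On one class we have $y_i=\pm y$ for a fixed linear form $y$, say with $p$ plus signs and $q$ minus signs. By (a), $p+q\ge2$. The products $\prod F^{(k_i)}(y_i)$ over this class span $V_{p,q}$, evaluated at $z=y$. Apply Lemma 4 to each class and multiply the results. We find that some linear combination $g$ of the products $\prod_{i\in S}F^{(k_i)}(y_i)$ is a unit of $\mathbb C[[Y]]$. By (10), the left side of (9) is constant for this $g$.

The facets of $B$ are the facets $i\notin S$ for which $M_i$ meets $B$. Their characteristic vectors are the $\lambda_i$ modulo the span of $\{\lambda_s:s\in S\}$. Hence the space $Y_B$ attached to $B$ is identified with
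$$\{y\in Y:\ y_j=0\text{ whenever }M_j\cap B=\emptyset\}.$$
Orient $B$ using its normal bundle $\bigoplus_{i\in S}\rho_i$, so that its signs are those of $M$. Set $x_j=0$ whenever $M_j\cap B=\emptyset$. The right side of (9) then becomes $\Phi_B[g|_{Y_B}]$, which is therefore constant. But $g|_{Y_B}\neq0$, since $g$ is a unit. This contradicts Lemma 5. ∎

## 5. Proof of Theorem B

By (8) with $h=1$, the genus is rigid on $\mathbb{CP}_{p,q}$ exactly when $H=H_{p,q}[1]$ is constant. By Proposition 3 this forces $F$ to be Krichever. If $d=0$, then $\mathbb{CP}_{p,q}$ is an $SU$-manifold and we are done.

Let $d\ne0$, and put $\varepsilon_j=1$ for $j\le p$ and $\varepsilon_j=-1$ otherwise. Two-parameter Todd genera are rigid on all manifolds [BPR, Proposition 6.20]. It remains to decide for which other functions in Lemma 1(c) the meromorphic function $H$ is constant.

Suppose that $F(z+\omega)=\chi F(z)$ with $\omega\ne0$. Then $F_j(z+\omega)=\chi^{\varepsilon_j}F_j(z)$. For generic $x_2,\dots,x_n$, the residue of $H$ in the variable $x_1$ at $x_1=x_2+\omega$ is
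$$\chi^{-\varepsilon_1}(\chi^d-1)\prod_{j\ge3}F_j(x_2-x_j).$$
Therefore
$$H\text{ constant}\ \Longrightarrow\ \chi^d=1.\tag{11}$$

**The elliptic case.** Here $F(z+\omega)=\chi(\omega)F(z)$ for a character $\chi$ of $L$. It is nontrivial because $F$ has a single simple pole modulo $L$. The elliptic genera of level $N$ are those for which $\chi$ has order $N$ [HBJ, Appendix III]. By (11), it is necessary that this order divide $d$. Conversely, if $\chi^d=1$, then $\prod_jF_j(z-x_j)$ is elliptic in $z$, so the sum $H$ of its residues is zero.

**The rational case.** Let $F=e^{\beta z}(\kappa+1/z)$. Then
$$H=\sum_ir_i(x)\exp\Big(\beta\big(d\,x_i-\textstyle\sum_j\varepsilon_jx_j\big)\Big)$$
with nonzero rational functions $r_i$. If $\beta\ne0$, the $n$ exponents are distinct. Distinct exponentials are linearly independent over the rational functions, so $H$ is not constant. If $\beta=0$, we are in family 1.

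**The trigonometric case.** Let $F=e^{\beta z}(\kappa+\eta\coth\eta z)$ with $\eta\ne0$. Replacing $F(z)$ by a suitable $sF(sz)$, we may assume $\eta=\frac12$. Put $w=e^z$ and $w_j=e^{x_j}$. By (11), $r=d\beta$ is an integer.

*Suppose first that $\kappa\ne\pm\frac12$.* We have
$$H=\prod_jw_j^{-\varepsilon_j\beta}\cdot\sum_i\operatorname*{Res}_{w=w_i}\ w^{r-1}\prod_j\Big(\varepsilon_j\kappa+\frac12\,\frac{w+w_j}{w-w_j}\Big)dw .$$
The $j$th factor of the last product expands as
$$\varepsilon_j\kappa+\tfrac12+\sum_{l\ge1}(w_j/w)^l\ \text{ at }\infty,\qquad \varepsilon_j\kappa-\tfrac12-\sum_{l\ge1}(w/w_j)^l\ \text{ at }0.$$
Apply the residue theorem, using the first expansion if $r>0$ and the second if $r<0$. In both cases the sum of residues is a Laurent polynomial in which each of $w_1^r,\dots,w_n^r$ has a nonzero coefficient. So $H$ is not constant unless $r=0$, which is family 1.

*Suppose finally that $\kappa=\pm\frac12$.* Then $F=w^\gamma/(w-1)$ with $\gamma\in\{\beta,\beta+1\}$, and $\bar F=w^{1-\gamma}/(w-1)$. Let $\gamma_j\in\{\gamma,1-\gamma\}$ be the exponent in $F_j$. The sum $\ell=\sum_j\gamma_j=q+d\gamma$ is an integer, and
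$$H=\prod_jw_j^{1-\gamma_j}\cdot\sum_i\frac{w_i^{\ell-1}}{\prod_{j\ne i}(w_i-w_j)}.$$
In terms of the complete symmetric polynomials $h_k$, the last sum equals
$$\begin{cases}h_{\ell-n}(w_1,\dots,w_n)&\text{if }\ell\ge n,\\ 0&\text{if }1\le\ell\le n-1,\\ (-1)^{n-1}h_{-\ell}(w_1^{-1},\dots,w_n^{-1})/(w_1\cdots w_n)&\text{if }\ell\le0.\end{cases}$$

In the first and last cases, $H$ is constant only if all $\gamma_j=1$ or all $\gamma_j=0$ respectively. Then $\gamma\in\{0,1\}$, which is family 1. In the middle case $H=0$, and
$$F=\frac{e^{(2\gamma-1)z/2}}{2\sinh(z/2)},\qquad 2\gamma-1=\frac{2\ell-n}{d}.$$
As $\ell$ runs over $1,\dots,n-1$, this gives exactly family 3. ∎

## 6. Scope of Theorem A

**Towers.** The manifolds $\mathbb{CP}_{p,p}$ with $p\ge2$ satisfy the hypotheses with $S=\emptyset$. So do the $SU$-manifolds $\widetilde L(2k,2l+1)$ of [LP] with $k,l\ge1$, which are omnioriented $\mathbb{CP}^{2l+1}$-bundles over $\mathbb{CP}^{2k}$.

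For $r\ge5$, take $\mathbb P(\mathcal O(r-2)\oplus\mathcal O^{3})$ over $\mathbb{CP}^{r-3}$. Omniorient it so that the classes $c_1(\rho_i)$ are $u$ (taken $r-2$ times), $v$, $v$, $-v$ and $-v-(r-2)u$. This is an $SU$-manifold of dimension $2r$ covered by Theorem A. The projective bundle formula gives its Milnor number as
$$s_r=\pm(r-2)^{r-3}\Big(\tbinom{r-1}2-2-(-1)^r\Big)\ne0 .$$
So it is a polynomial generator of $\Omega^{SU}_*\otimes\mathbb Q$.

**Manifolds in which each facet has at least two twins.** Fix a vertex $v$. The facets outside $v$ give a basis of $Y^*$, so they lie in distinct twin classes $I_1,\dots,I_h$. Let $S\subset v$ be the union of the other classes. Then (a) holds.

The complement of any vertex $v'\supset S$ gives a basis of $Y^*$, so it is a transversal of $I_1,\dots,I_h$. For any $i\in v'\setminus S$, moving along the edge at $v'$ that leaves the facet $i$ exchanges one member of this transversal for $i$. Hence all transversals occur. Thus $B$ has the combinatorial data of $\prod_l\mathbb{CP}^{|I_l|-1}$ with some omniorientation, and (b) holds.

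Such manifolds are plentiful. The wedge construction $M(4,\dots,4)$ of [BBCG] embeds any quasitoric manifold $M$ as a facial submanifold of one in which each $c_1(\rho_i)$ is repeated four times. Conjugating two copies out of each four makes it an $SU$-manifold.

**Neither (a) nor the bound in (b) can be dropped.** Let $M$ be the $\mathbb{CP}^3$-bundle over $(\mathbb{CP}^1)^4$ whose classes $c_1(\rho_i)$ are
$$\pm z_1,\ \dots,\ \pm z_4,\quad z_5+s,\quad z_5-s,\quad -z_5,\quad -z_5,\qquad\text{where } s=z_1+\dots+z_4 .$$
It is an $SU$-manifold with Milnor number $\pm112\cdot4!\neq0$, and it has $\mathbb{CP}_{2,2}$ as a facial submanifold.

Take $F=z^{-1}+z$. Then $K=-12z$, so $F$ is not Krichever. By (4), $H_{2,2}[1]$ is a polynomial of degree at most $3$. Each of the four lower stages acts in (8) as a difference operator, since
$$H_{1,1}[g]=F(x_2-x_1)\big(g(x_2)-g(x_1)\big).$$
Four differences kill a cubic polynomial. So $\varphi^T(M)=0$, and this genus is rigid on $M$.

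**Reducedness cannot be dropped.** Over $\mathbb Q[\epsilon]/(\epsilon^2)$ take $F=z^{-1}+\epsilon z^4$. Then $K(0)=30\epsilon\ne0$. But $\varphi^T(M)$ is the equivariant integral of $1+\epsilon s_5$, which is constant for degree reasons whenever $\dim_{\mathbb R} M\ge10$.
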